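\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Ha}{\mathbb H}
\newcommand{\sph}{\mathbb S}
\newcommand{\T}{\mathrm T}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\F}{\mathcal F_{1,n-1}}
\newcommand{\fib}{\hat{\mathfrak F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
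\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Hitchin Line-Hyperplane Structures via Link Exteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq4$. The Guichard--Wienhard domain of a Hitchin representation into $\PSL(n,\R)$ lifts from the space of line-hyperplane pairs to the Stiefel manifold $V_2(\R^n)$, where it fibers over $\Ha^2$. Evans and Tamburelli studied the fiber using Wall's classification of highly connected manifolds. We show that it bounds a disk bundle over a link exterior in $\sph^{n-1}$, and we read off its diffeomorphism type. This gives a short proof of their theorem, with no homotopy sphere summand, for every $n$ other than $13,17,21,\dots$. For those values their statement is false: one product of spheres must be replaced by the unit tangent bundle of $\sph^{n-2}$, and this changes the homotopy type.
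\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a closed oriented surface $S$ of genus at least two. Composing the holonomy of a hyperbolic metric on $S$ with the irreducible representation $\PSL(2,\R)\to\PSL(n,\R)$ gives a \emph{Fuchsian-Hitchin} representation. The deformations of these are the \emph{Hitchin} representations \cite{Hit92}. Labourie proved that they are Anosov \cite{Lab06}, and Guichard and Wienhard used this to realize them as holonomies of geometric structures on closed manifolds \cite{GW12}.

One such structure exists for every $n\geq3$. It is modeled on the manifold $\F$ of pairs $(\ell,H)$, where $\ell$ is a line contained in a hyperplane $H$ of $\R^n$. A Hitchin representation $\rho$ acts properly and cocompactly on an open set $\Omega_\rho\subset\F$, and this set fibers over the hyperbolic plane \cite{AMTW25,Dav25}. The construction does not say what the fiber is.

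\subsection{Main Results}

Let $\hat\Omega_\rho$ be the preimage of $\Omega_\rho$ under the $(\Z_2\times\Z_2)$-covering $V_2(\R^n)\to\F$. Put
\[
Y_n=\#_{k(n)}\,(\sph^{n-3}\times\sph^{n-2}),\qquad
k(n)=\begin{cases}n-1,& n\text{ even},\\ 2n-1,& n\text{ odd}.\end{cases}
\]
The main theorem of Evans and Tamburelli \cite[Theorem 1]{ET26} asserts that the fiber of $\hat\Omega_\rho\to\Ha^2$ is $Y_n\#\Sigma$ for some homotopy sphere $\Sigma$ when $n\geq6$, is $Y_5$ when $n=5$, and is the double of a torus link exterior when $n=4$. We prove the following.

\begin{mainthm}\label{thm:main}
Let $n\geq4$ and let $\rho:\pi_1S\to\PSL(n,\R)$ be Hitchin. There is a smooth fiber bundle $p:\hat\Omega_\rho\to\Ha^2$ whose fiber $\fib$ has the following diffeomorphism type.
\begin{enumerate}[label=(\roman*)]
\item If $n\geq6$ and $n\not\equiv1\bmod4$, then $\fib\cong Y_n$.
\item If $n\equiv1\bmod4$, then $\fib\cong\T^1\sph^{n-2}\,\#\,\big(\#_{2n-2}\,(\sph^{n-3}\times\sph^{n-2})\big)$. In particular, $\fib\cong Y_n$ for $n=5$ and $n=9$.
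\item If $n=4$, then $\fib$ is the double of the exterior of the torus link $T(2,6)$ in $\sph^3$.
\end{enumerate}
\end{mainthm}

This recovers \cite[Theorem 1]{ET26}, and shows that $\Sigma$ may be taken to be standard, except when $n\equiv1\bmod4$ and $n\geq13$. For those $n$ we do not prove the statement of \cite{ET26}, because it fails.

\begin{maincor}\label{cor:main}
If $n\equiv1\bmod4$ and $n\geq13$, then $\hat\Omega_\rho$ is not homotopy equivalent to $Y_n$. Hence no fiber bundle $\hat\Omega_\rho\to\Ha^2$ has a fiber of the form $Y_n\#\Sigma$.
\end{maincor}

For these $n$, which include $n=33$, Theorem \ref{thm:main}(ii) therefore replaces Theorem 1(i) and Corollaries 2 and 3 of \cite{ET26}. Remark \ref{rem:gap} identifies the step of that paper which causes the discrepancy.

\subsection{Techniques and Further Discussion}

As in \cite{ET26}, we describe the fiber as the set of pairs of unit vectors $(x,y)$ with $A_x^Ty=0$, where $A_x:\R^3\to\R^n$ depends linearly on $x$. The solutions over a given $x$ form a sphere. Its dimension jumps along the link $L\subset\sph^{n-1}$ on which $A_x$ has a kernel.

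We remove the jump by perturbing the equation to
\[
A_x^Ty=\eps\,c(x),\qquad\text{where $c(x)$ is a unit vector lying in $\ker A_x$ for $x\in L$.}
\]
For small $\eps$ the diffeomorphism type does not change, but there are now no solutions near $L$. What remains is the boundary of a disk bundle over the exterior of $L$. For $n\geq5$ the link is trivial for dimension reasons, so its exterior is a boundary connected sum of thickened spheres. Each of these contributes one summand to $\fib$.

When $n\equiv1\bmod4$, the map $c$ cannot be defined on two of the circles of $L$. We first shrink these circles to points. The sphere separating the two points then contributes the summand $\T^1\sph^{n-2}$.

The proof of Theorem \ref{thm:main} involves no homology computation, no classification theorem and no $h$-cobordism. Apart from basic differential topology, its one substantial input is the invariance of $\Omega_\rho$ under deformation of $\rho$, which \cite{ET26} also uses. Corollary \ref{cor:main} needs Adams' Hopf invariant one theorem as well.

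\subsection{Related Work}

The closest work is \cite{ET26}. The bilinear equations, the projection to $x$, the use of Jacobi matrices and the number of circles in $L$ all come from that paper; we reprove what we need of them. Evans and Tamburelli go on to compute the homology of the fiber and the normal bundles of embedded spheres. They then apply the classifications of Wall, Wilkens and Smale \cite{Wal67,Wil72,Sma62}, and treat $n=4$ with a link diagram.

The fibration $p$ is Davalo's \cite{Dav25}, and our derivation of it is an instance of the Kempf--Ness convexity argument \cite{KN79}. The case $n=3$ is studied in \cite{NR25}, and fibers in other flag manifolds are determined in \cite{CTT19,ADL24,AMTW25,Har26}. In particular, Hart \cite{Har26} exploits the circle action on the fiber; we use the same circle to describe $L$.

Recognizing an intersection of quadrics as the boundary of a boundary connected sum is a strategy of Gitler and L\'opez de Medrano \cite{GL13}, who treat diagonal quadrics using the $h$-cobordism theorem. They also point out, before their Theorem 1.4, that the unit tangent bundle of a sphere is a possible summand. Our proof of Corollary \ref{cor:main} adapts classical arguments about such bundles \cite{JW54,MS60}.

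\subsection{Organization}
\begin{itemize}[noitemsep]
\item \S\ref{sec:prelim} reduces the problem to an explicit intersection of quadrics $X$.
\item \S\ref{sec:geometry} shows that $X$ bounds a disk bundle over a link exterior.
\item \S\ref{sec:classify} identifies $X$ for $n\geq5$ and proves Corollary \ref{cor:main}.
\item \S\ref{sec:low} completes the cases $n=5,9$ and treats $n=4$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We fix a model of the irreducible representation, recall the domain, and derive equations for the fiber. Throughout, $n\geq4$.

\subsection{The Principal Pencil}

The Hermitian product of $\C^n$ is real on the real form
\[
V=\{z\in\C^n\mid z_{n+1-j}=\bar z_j\text{ for all }j\}.
\]
We use $V$ as our Euclidean space $\R^n$ and write $\sph\cong\sph^{n-1}$ for its unit sphere. Given real \emph{weights} $b_1,\dots,b_{n-1}$ with $b_j=b_{n-j}$, let $N$ be the matrix with entries $N_{j,j+1}=b_j$ and zeros elsewhere. For $w\in\C$ and $\theta\in\R$, set
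\[
\psi_w=wN+\bar wN^T,\qquad R_\theta=\diag\big(e^{i(n+1-2j)\theta}\big)_{j=1}^n .
\]
Both matrices preserve $V$. On $V$ the first is symmetric, the second is orthogonal, and
\begin{equation}\label{eq:rotate}
R_\theta\psi_wR_\theta^{-1}=\psi_{e^{2i\theta}w}.
\end{equation}

\begin{lemma}[Jacobi Matrices]\label{lem:jacobi}
Suppose that all weights are positive.
\begin{enumerate}[label=(\roman*),noitemsep]
\item For $w\neq0$, every eigenvector $z$ of $\psi_w$ has $z_1\neq0$, and every eigenvalue is simple.
\item If $w,w'$ are independent over $\R$, then $\psi_w$ and $\psi_{w'}$ have no common eigenvector.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Row $j$ of the eigenvector equation determines $z_{j+1}$ from the earlier coordinates, so $z\mapsto z_1$ is injective on each eigenspace in $\C^n$.

(ii) A common eigenvector would be an eigenvector of both $N$ and $N^T$. These are nilpotent, and their kernels meet only in $0$.
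\end{proof}

The \emph{principal} weights are $b_j=\sqrt{j(n-j)}$. For these, $N$, $N^T$ and $\diag(n+1-2j)$ are the standard generators of the irreducible representation of $\mathfrak{sl}_2$. Hence the $R_\theta$ and the $\exp\psi_w$ generate the image $G\subset\mathrm{SL}(V)$ of the irreducible representation of $\mathrm{SU}(1,1)\cong\mathrm{SL}(2,\R)$. With $\mathcal P=\{\psi_w\mid w\in\C\}$, the symmetric space of $G$ is $\Ha^2=\exp\mathcal P$. The action is $g\cdot Q=gQg^T$, and the geodesics through $I$ are the curves $t\mapsto\exp(t\psi)$. We use the principal weights unless others are specified.

\subsection{The Domain of Discontinuity}

A Hitchin representation $\rho$ has a \emph{limit curve} $\Lambda_\rho$ in the manifold of full flags $F=(F^1\subset\dots\subset F^{n-1})$ of $V$ \cite{Lab06}. The domain of \cite{GW12} is
\[
\Omega_\rho=\{(\ell,H)\in\F\mid\text{there are no $F\in\Lambda_\rho$ and $l$ with }\ell\subset F^l\subset H\}.
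\]
The covering $V_2(\R^n)\to\F$ sends an orthonormal pair $(u,v)$ to $(\R u,v^\perp)$. It is equivariant if $g\in\mathrm{SL}(V)$ sends $(u,v)$ to the pair obtained by normalizing $gu$ and $g^{-T}v$.

We quote the following from \cite[Theorem 9.12 and its proof]{GW12}; see also \cite[Theorem 2.10]{AMTW25}.

\begin{theorem}[Topological Invariance]\label{thm:invariance}
Let $(\rho_t)_{t\in[0,1]}$ be a smooth path of Hitchin representations. The set $\{(t,f)\mid f\in\Omega_{\rho_t}\}$ is open in $[0,1]\times\F$, the group $\pi_1S$ acts on it freely and properly, and the quotient is a smooth fiber bundle over $[0,1]$.
\end{theorem}

A trivialization of this bundle lifts to the covering space $\{(t,z)\mid z\in\hat\Omega_{\rho_t}\}$. So the diffeomorphism type of $\hat\Omega_\rho$ does not depend on $\rho$, and we may assume from now on that $\rho$ is Fuchsian-Hitchin with image in the projectivization of $G$. Then $\Lambda_\rho$ is the Veronese curve. It consists of the attracting flags $F_\psi$ of the elements $\exp\psi$, for $0\neq\psi\in\mathcal P$. Here $F_\psi^l$ is the sum of the eigenlines of the $l$ largest eigenvalues of $\psi$.

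\subsection{The Base of the Pencil}

\begin{proposition}[Fibering the Domain]\label{prop:fibration}
There is a smooth fiber bundle $p:\hat\Omega_\rho\to\Ha^2$ with fiber
\[
X=\{(x,y)\in\sph\times\sph\mid\ip xy=0\text{ and }\ip{\psi x}y=0\text{ for all }\psi\in\mathcal P\}.
\]
\end{proposition}

\begin{proof}
For $z=(u,v)\in V_2(\R^n)$, define $\beta_z:\Ha^2\to\R$ by $\beta_z(Q)=\ip{Q^{-1}u}u\ip{Qv}v$. For $g\in G$, the function $Q\mapsto\beta_{gz}(g\cdot Q)$ is a positive multiple of $\beta_z$. Let $0\neq\psi\in\mathcal P$ have eigenvalues $\mu_1>\dots>\mu_n$. In the corresponding orthonormal eigenbasis,
\begin{equation}\label{eq:beta}
\beta_z(\exp t\psi)=\sum_{j,k}u_j^2v_k^2\,e^{t(\mu_k-\mu_j)}.
\end{equation}
Let $j_0$ be the last index with $u_j\neq0$, and $k_0$ the first with $v_k\neq0$. Since $u\perp v$, we have $j_0\neq k_0$. So \eqref{eq:beta} has positive second derivative, and by equivariance $\beta_z$ has positive definite Hessian everywhere. Moreover, \eqref{eq:beta} tends to infinity as $t\to+\infty$ unless $j_0<k_0$, that is, unless $u\in F_\psi^l\subset v^\perp$ for some $l$.

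Thus $z\in\hat\Omega_\rho$ exactly when $\beta_z$ tends to infinity along every ray from $I$. By strict convexity, this happens exactly when $\beta_z$ has a critical point, which is then unique. Call it $p(z)$. The map $p$ is $G$-equivariant, and it is smooth by the implicit function theorem. Hence $(Q,z)\mapsto Q^{1/2}z$ is a diffeomorphism $\Ha^2\times p^{-1}(I)\to\hat\Omega_\rho$ over $\Ha^2$.

By \eqref{eq:beta}, $p(z)=I$ if and only if $\ip{\psi u}u=\ip{\psi v}v$ for all $\psi\in\mathcal P$. The substitution $x=(u+v)/\sqrt2$, $y=(u-v)/\sqrt2$ identifies this set with $X$.
\end{proof}

This is the fiber considered in \cite{ET26}. It remains to identify $X$.

\section{Geometry of the Fiber}\label{sec:geometry}

We first specify the deformations of the equations that we will allow. We then find the locus where the equations drop rank, and perturb them so that no solution lies over it.

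\subsection{Admissible Maps}

Write elements of $\R^3=\R\oplus\C$ as $a=(t,w)$. To a smooth map $A:\sph\to\Hom(\R^3,V)$ we associate
\[
X(A)=\{(x,y)\in\sph\times\sph\mid A_x^Ty=0\},\qquad L(A)=\{x\in\sph\mid\ker A_x\neq0\}.
\]
We call $L(A)$ the \emph{singular locus}. Each choice of weights gives a map
\begin{equation}\label{eq:A}
A_x(t,w)=tx+\psi_wx,
\end{equation}
and $X(A)=X$ for the principal weights.

\begin{definition}
The map $A$ is \textbf{admissible} if $A_x(1,0)=x$ for all $x$, and if for each $x\in L(A)$ there are symmetric endomorphisms $P_a$ of $V$, linear in $a\in\R^3$, such that
\begin{itemize}[noitemsep]
\item $A_{x'}a=P_ax'$ for all $x'$ near $x$, and
\item $\ker P_a=\R x$ for every nonzero $a\in\ker A_x$.
\end{itemize}
\end{definition}

Since $P_a$ is symmetric, the last condition gives
\begin{equation}\label{eq:onto}
P_a(\T_x\sph)=x^\perp\qquad\text{for }0\neq a\in\ker A_x.
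\end{equation}
By Lemma \ref{lem:jacobi}(i), the map \eqref{eq:A} is admissible whenever the weights are positive.

\begin{lemma}[Stability]\label{lem:stable}
The diffeomorphism type of $X(A)$ is constant along smooth paths of admissible maps. If $A$ is admissible and $c:\sph\to\R^3$ is smooth, then for small $\eps$,
\[
X(A)\cong\{(x,y)\in\sph\times\sph\mid A_x^Ty=\eps\,c(x)\}.
\]
\end{lemma}

\begin{proof}
By compactness and Ehresmann's fibration theorem, it suffices to show that $0$ is a regular value of $(x,y)\mapsto A_x^Ty$ for admissible $A$. If it is not, some $(x,y)\in X(A)$ is a critical point of $\ip{A_xa}y$ for some $a\neq0$. Varying $y$ gives $A_xa\in\R y$. Since $A_xa\perp y$, we get $A_xa=0$. Varying $x$ and using \eqref{eq:onto} now gives $y\in\R x$. But $y$ is orthogonal to $A_x(1,0)=x$, a contradiction.
\end{proof}

\subsection{The Singular Locus}

The count in the next lemma agrees with \cite[Lemma 3.6]{ET26}.

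\begin{lemma}[Singular Circles]\label{lem:circles}
Let $A$ be given by \eqref{eq:A} with positive weights. Then $L(A)$ is the union of the $R_\theta$-orbits of the unit eigenvectors of $\psi_1$. These orbits are circles, and $\ker A$ is a line bundle over them.
\begin{enumerate}[label=(\roman*),noitemsep]
\item If $n$ is even there are $n/2$ circles, and if $n\equiv3\bmod4$ there are $n$. The line bundle is trivial over each.
\item If $n\equiv1\bmod4$, there are two \emph{middle} circles, through the two unit vectors of $\ker\psi_1$, and $n-1$ \emph{outer} circles. The line bundle is trivial over each outer circle.
\end{enumerate}
\end{lemma}

\begin{proof}
A point lies in $L(A)$ exactly when it is an eigenvector of some $\psi_w$ with $w\neq0$. Let $f_1,\dots,f_n$ be unit eigenvectors of $\psi_1$, with eigenvalues $\mu_1>\dots>\mu_n$. By \eqref{eq:rotate}, $L(A)$ is the union of the orbits of the $\pm f_k$. By Lemma \ref{lem:jacobi}(ii), the kernel of $A$ at $\pm R_\theta f_k$ is the line spanned by $(-\mu_k,e^{2i\theta})$. In particular, $R_\theta f_k=\pm f_l$ forces $\theta\in\frac\pi2\Z$. So the orbits are circles, and they correspond to the orbits of $J=R_{\pi/2}$ on the $2n$ vectors $\pm f_k$.

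We have $J\psi_1J^{-1}=-\psi_1$ and $J^2=(-1)^{n-1}$. Hence $\mu_{n+1-k}=-\mu_k$ and $Jf_k=\pm f_{n+1-k}$. If $n$ is even, every $J$-orbit has four elements. If $n=2m+1$, the vectors $\pm f_k$ with $k\neq m+1$ form $n-1$ orbits of two elements. The vector $f_{m+1}$ spans $\ker\psi_1$. Its first coordinate is nonzero, and $J$ multiplies that coordinate by $i^{n-1}$, so $Jf_{m+1}=(-1)^mf_{m+1}$. This gives the stated numbers.

Finally, apart from the middle circles in (ii), no odd power of $J$ fixes any $f_k$. So $R_\theta f_k$ determines $e^{2i\theta}$, and $(-\mu_k,e^{2i\theta})$ is a well-defined nowhere zero section of $\ker A$.
\end{proof}

We now dispose of the middle circles.

\begin{lemma}[Shrinking the Middle Circles]\label{lem:shrink}
Let $n\equiv1\bmod4$. Then $X\cong X(A)$ for an admissible map $A$ with the following properties.
\begin{enumerate}[label=(\roman*),noitemsep]
\item $L(A)$ is the disjoint union of two points $\pm q$ and $n-1$ circles. Over the circles, $\ker A$ is a trivial line bundle.
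\item Near $\pm q$ we have $A_x(t,w)=tx+\psi_w^0x$, where $\psi_w^0$ is symmetric, is $\R$-linear in $w$, and has kernel $\R q$ for $w\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $n=2m+1$ with $m$ even. Let $q\in V$ be the $(m+1)$-st standard basis vector, which is fixed by every $R_\theta$. For $\lambda\in[0,1]$, multiply the two central principal weights $b_m=b_{m+1}$ by $\lambda$, and call the resulting objects $\psi_w^\lambda$ and $A^\lambda$. Lemma \ref{lem:stable} gives $X\cong X(A^\lambda)$ for $\lambda>0$.

The matrix $\psi_w^0$ is block diagonal, with blocks of sizes $m,1,m$. The middle block is zero. The other two are tridiagonal of even size with zero diagonal, so each has determinant $\pm|w|^m(b_1b_3\cdots b_{m-1})^2$. Hence $\ker\psi_w^0=\R q$ for $w\neq0$, and $L(A^0)\subset\{\pm q\}\cup q^\perp$.

Let $h(x)=|\ip xq|$, an $R_\theta$-invariant function. As $\lambda\to0$, the line $\ker\psi_1^\lambda$ converges to $\R q$, and the other eigenvectors of $\psi_1^\lambda$ are orthogonal to this line. So there is $\lambda_0\in(0,1]$ such that, for all $0<\lambda\leq\lambda_0$, the middle circles of $A^\lambda$ lie in $\{h>3/4\}$ and the outer circles lie in $\{h<1/4\}$.

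Choose a smooth $\chi:\sph\to[0,1]$ equal to $0$ on $\{h\leq1/4\}$ and to $1$ on $\{h\geq3/4\}$. For $\tau\in[0,1]$, set
\[
B_x^\tau=A_x^{\lambda_0(1-\tau\chi(x))}.
\]
Each point of $L(B^\tau)$ lies in some $L(A^\lambda)$ with $0\leq\lambda\leq\lambda_0$. It therefore lies either in $\{h<1/4\}$, where $B^\tau=A^{\lambda_0}$, or in $\{h>3/4\}$, where $B^\tau=A^{\lambda_0(1-\tau)}$. This shows that $B^\tau$ is admissible for $\tau<1$. For $\tau=1$, the only singular points in the second region are $\pm q$. There $\ker A^0_{\pm q}=0\oplus\C$ and $\ker\psi_w^0=\R q$ for $w\neq0$, so $B^1$ is admissible too. By Lemmas \ref{lem:stable} and \ref{lem:circles}, $A=B^1$ has the required properties.
\end{proof}

\subsection{The Structure Lemma}

If $n\not\equiv1\bmod4$, let $A$ be the map \eqref{eq:A} with the principal weights, and put $Z=\emptyset$. If $n\equiv1\bmod4$, let $A$ be given by Lemma \ref{lem:shrink}, and put $Z=\{\pm q\}$. In both cases $X\cong X(A)$, and $L=L(A)$ consists of $Z$ together with circles over which $\ker A$ is a trivial line bundle.

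The \emph{exterior} of $L$ is the complement of an open tubular neighborhood. For a Euclidean vector bundle $\xi$ over a compact manifold $M$, we write $D(\xi)$ for the disk bundle with its corners rounded. Concretely, $D(\xi)=\{(x,\eta)\in\xi\mid|\eta|^2\leq\phi(x)\}$, where $\phi$ is any smooth function that is positive on the interior of $M$ and vanishes transversally on $\partial M$.

\begin{lemma}[Structure Lemma]\label{lem:structure}
Let $M\subset\sph$ be the exterior of $L$. There are vector bundles $E\to\sph\setminus Z$ of rank $n-2$ and $\xi\to M$ of rank $n-3$ such that
\[
X\cong\partial D(\xi)\qquad\text{and}\qquad\xi\oplus\R\cong E|_M.
\]
If $Z\neq\emptyset$, the restriction of $E$ to a small sphere around $q$ is isomorphic to $\T\sph^{n-2}$.
\end{lemma}

\begin{proof}
\textbf{Step 1: The bundle $E$.} Choose a smooth map $c:\sph\to\sph^2\subset\R^3$ with $c(x)\in\ker A_x$ for $x\in L$, and with $c=(0,1)$ near $Z$. To construct it, take a unit section of $\ker A$ on each circle and the constant map near $Z$. This partial map misses a point of $\sph^2$, so it extends as a map into $\sph^2\setminus\{\mathrm{pt}\}\cong\R^2$.

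For $x\notin Z$, the map $A_x$ is injective on the plane $c(x)^\perp$. Define
\[
E_x=\big(A_x(c(x)^\perp)\big)^\perp\subset V,
\]
and let $s(x)$ be the orthogonal projection of $A_xc(x)$ to $E_x$. The section $s$ of $E$ vanishes exactly on $L\setminus Z$.

\smallskip
\textbf{Step 2: For small $\eps$, the set $\{|s|\geq\eps\}$ is an exterior of $L$.} Let $x\in L\setminus Z$. Then $E_x$ is the orthogonal complement of the whole image of $A_x$; in particular $E_x\subset x^\perp$. Extend $y\in E_x$ to a local section $\tilde y$ of $E$, and differentiate $\ip s{\tilde y}=\ip{Ac}{\tilde y}$ in a direction $\dot x\in\T_x\sph$. The term involving $dc$ vanishes because $y\perp\operatorname{im}A_x$, and the term involving $d\tilde y$ vanishes because $A_xc(x)=0$. This leaves
\[
\ip{ds(\dot x)}y=\ip{P_{c(x)}\dot x}y.
\]
By \eqref{eq:onto}, $ds$ is onto $E_x$. So $s$ is transverse to the zero section, and near the circles $\{|s|<\eps\}$ is a tubular neighborhood.

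Near $q$, write $x=(\cos\alpha)q+(\sin\alpha)\omega$, with $\omega$ a unit vector in $q^\perp$. Here $c^\perp$ is spanned by $(1,0)$ and $(0,i)$, so
\begin{equation}\label{eq:pole}
E_x=\{x,\psi_i^0\omega\}^\perp,\qquad
|s(x)|=\sin\alpha\cdot\dist\big(\psi_1^0\omega,\Span(x,\psi_i^0\omega)\big).
\end{equation}
Every $\psi_w^0$ with $w\neq0$ restricts to an automorphism of $q^\perp$, so $q,\psi_1^0\omega,\psi_i^0\omega$ are independent. The distance in \eqref{eq:pole} is therefore a smooth positive function of $(\alpha,\omega)$ up to and including $\alpha=0$. It follows that $|s|\to0$ at $q$ and that $\partial_\alpha|s|>0$ for small $\alpha$. Thus the set $\{|s|\geq\eps\}$ omits a smooth star-shaped ball around $q$. The same argument applies at $-q$. Altogether, for small $\eps>0$, the number $\eps$ is a regular value of $|s|$ and we may take $M=\{|s|\geq\eps\}$.

The formula for $E$ in \eqref{eq:pole} also extends to $\alpha=0$. There it is the pullback of the tangent bundle of the unit sphere of $q^\perp$ under the diffeomorphism $\omega\mapsto\psi_i^0\omega/|\psi_i^0\omega|$. This proves the last claim of the lemma.

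\smallskip
\textbf{Step 3: Solving the perturbed equation.} By Lemma \ref{lem:stable}, for small $\eps>0$ the manifold $X$ is diffeomorphic to the set of $(x,y)\in\sph\times\sph$ such that
\[
\ip{A_xa}y=\eps\ip{c(x)}a\qquad\text{for all }a\in\R^3.
\]
Taking $a=c(x)$ shows that there is no solution with $x\in L$. For $x\notin L$, the equations say that $y\in E_x$ and $\ip{s(x)}y=\eps$. Let $\xi_x$ be the orthogonal complement of $s(x)$ in $E_x$, so that $\xi\oplus\R\cong E$ away from $L$. The solutions are then
\[
y=\frac{\eps\,s(x)}{|s(x)|^2}+\eta,\qquad\text{with }\eta\in\xi_x\text{ and }|\eta|^2=1-\frac{\eps^2}{|s(x)|^2}.
\]
The right side of the last equation is negative outside $M$, is positive on the interior of $M$, and vanishes transversally on $\partial M$. So the solution set is $\partial D(\xi|_M)$.
\end{proof}

\section{Classifying the Fiber}\label{sec:classify}

In this section $n\geq5$. We cut $M$ into thickened spheres, read off the summands of $X$, and then show that the summand $\T^1\sph^{n-2}$ affects the homotopy type.

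\subsection{Decomposing the Exterior}

Let $\natural$ denote boundary connected sum, and set
\[
U=\sph^{n-3}\times\D^2,\qquad U'=\sph^{n-2}\times\D^1.
\]
These are the exteriors in $\sph^{n-1}$ of a round circle and of a pair of points. Let $r$ be the number of circles in $L$.

\begin{lemma}[Splitting the Exterior]\label{lem:exterior}
The manifold $M$ is a boundary connected sum of copies of $U$ and $U'$, as follows.
\begin{enumerate}[label=(\roman*),noitemsep]
\item If $Z=\emptyset$, there are $2r-1$ summands, and $E$ is trivial over each.
\item If $Z\neq\emptyset$, there are $2r+1$ summands. One is a copy of $U'$ over whose core sphere $E\cong\T\sph^{n-2}$, and $E$ is trivial over the others.
\end{enumerate}
\end{lemma}

\begin{proof}
In a manifold of dimension at least four, homotopic embeddings of a closed $1$-manifold are isotopic by general position, and hence ambient isotopic. In case (i), let $M_0$ be the exterior of one circle of $L$. Then $M_0\cong U$, and $E$ is trivial over $M_0$ because it is defined on all of $\sph$ and $M_0$ misses a point. In case (ii), let $M_0\cong U'$ be the exterior of $Z$. Its core is isotopic to a small sphere around $q$, so Lemma \ref{lem:structure} identifies $E$ there.

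In both cases $M_0$ is simply connected. The remaining circles can therefore be put in standard position: we may write
\[
M_0=M_0\,\natural\,\D^{n-1}\,\natural\cdots\natural\,\D^{n-1},
\]
with one round circle in the interior of each disk. The bundle $E$ is defined on the whole of each disk, so it is trivial there. Removing a tube around the circle turns the disk into $U$ minus an open ball. This is $U\natural U'$, since $U=U\natural\D^{n-1}$ and a disk minus an interior ball is $U'$. So each remaining circle adds two summands. There are $r-1$ such circles in case (i), and $r$ in case (ii).
\end{proof}

\subsection{Classification for \texorpdfstring{$n\geq5$}{n at least 5}}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and of the general formula in (ii)]
By Proposition \ref{prop:fibration} and Lemma \ref{lem:structure}, $\fib\cong\partial D(\xi)$. The summands of $M$ are joined by $1$-handles, and the disk bundle over a $1$-handle is again a $1$-handle. So $D(\xi)$ is the boundary connected sum of the disk bundles over the summands, and $\fib$ is the connected sum of their boundaries.

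Consider a summand $\sph^j\times\D^{n-1-j}$, where $j=n-3$ or $j=n-2$. The part of $D(\xi)$ over it is the disk bundle over $\sph^j$ of
\[
\xi|_{\sph^j}\oplus\R^{n-1-j}\cong E|_{\sph^j}\oplus\R^{n-2-j}.
\]
If $E$ is trivial over the summand, the boundary is $\sph^j\times\sph^{2n-5-j}\cong\sph^{n-3}\times\sph^{n-2}$. For the exceptional summand of Lemma \ref{lem:exterior}(ii), the boundary is $\T^1\sph^{n-2}$. Orientations play no role, since a product of spheres has an orientation-reversing diffeomorphism.

If $n\not\equiv1\bmod4$, we obtain $2r-1$ products, and $2r-1=k(n)$ by Lemma \ref{lem:circles}. If $n\equiv1\bmod4$, we obtain $\T^1\sph^{n-2}$ and $2r=2n-2$ products.
\end{proof}

\subsection{Detecting the Twisted Summand}

We use Adams' theorem \cite{Ada60} in the following form: if $k\geq1$ and some map $\sph^k\times\sph^k\to\sph^k$ has degree one on both factors, then $k\in\{1,3,7\}$.

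\begin{proof}[Proof of Corollary \ref{cor:main}]
Put $k=n-2$, and suppose that $Y_n$ is homotopy equivalent to $\hat\Omega_\rho$, hence to $\fib$. The top cell of $Y_n$ is attached by a sum of Whitehead products, and these suspend to zero. So there is a map from $\sph^{2k}$ to the suspension of $\fib$ which is an isomorphism on $H_{2k}$.

Since $k$ is odd, $\T\sph^k\cong\zeta\oplus\R$ for some bundle $\zeta$, and $\T^1\sph^k$ is the fiberwise one-point compactification of $\zeta$. Collapsing the other summands of $\fib$, and then the section at infinity, gives a map from $\fib$ to the Thom space of $\zeta$. It is an isomorphism on $H_{2k-1}$. The suspension of that Thom space is the Thom space $W$ of $\T\sph^k$. We thus obtain a map $\sph^{2k}\to W$ which is an isomorphism on $H_{2k}$.

The space $W$ has one cell in each of the dimensions $0$, $k$ and $2k$. Our map and the inclusion of the $k$-skeleton define a homology isomorphism $\sph^k\vee\sph^{2k}\to W$, which is a homotopy equivalence by Whitehead's theorem. Hence some map $W\to\sph^k$ is an isomorphism on $H_k$.

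Precompose it with the map $\sph^k\times\sph^k\to W$ that collapses the complement of a tubular neighborhood of the diagonal. Each factor meets the diagonal transversally in one point, so the composite has degree $\pm1$ on each factor. After reflecting the factors if necessary, both degrees are one. This contradicts Adams' theorem, because $k\geq11$.

The last assertion follows because $Y_n\#\Sigma\simeq Y_n$, and a fiber bundle over $\Ha^2$ is homotopy equivalent to its fiber.
\end{proof}

\begin{remark}[Source of the Discrepancy]\label{rem:gap}
Case (ii) in the proof of \cite[Lemma 4.29]{ET26} concerns the two middle circles. There a bundle over $\sph^1\times\sph^{n-3}$ is written as a mapping torus with gluing map $(-\mathrm{id})\oplus\mathrm{id}$, and this map is treated as a constant matrix. However, the splitting in question is $\R^{n-2}=x^\perp\oplus\R x$, which varies with $x\in\sph^{n-3}$. The gluing map is therefore $x\mapsto2xx^T-I$. Up to a constant factor, this is the clutching function of $\T\sph^{n-2}$, in agreement with Lemma \ref{lem:structure}.
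\end{remark}

\section{Special Low-Dimensional Cases}\label{sec:low}

\subsection{\texorpdfstring{$n=5$ and $n=9$}{n=5 and n=9}}

The spheres $\sph^3$ and $\sph^7$ are parallelizable, so for these two values $\T^1\sph^{n-2}\cong\sph^{n-3}\times\sph^{n-2}$. The formula of Theorem \ref{thm:main}(ii) then gives $\fib\cong Y_n$.

\subsection{\texorpdfstring{$n=4$}{n=4}}

The Structure Lemma still applies, but the link is no longer trivial.

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
The bundle $E$ is defined on all of $\sph^3$, so it is orientable. Hence the line bundle $\xi$ is orientable, and thus trivial. By Lemma \ref{lem:structure}, $\fib\cong\partial(M\times[-1,1])$, which is the double of $M$.

In the coordinates $(z_1,z_2)$ on $V\cong\C^2$, the circle acts by
\[
R_\theta(z_1,z_2)=(e^{3i\theta}z_1,e^{i\theta}z_2).
\]
By Lemma \ref{lem:circles}, $L$ consists of two orbits, each containing an eigenvector $z$ of $\psi_1$. The four eigenvalues are simple and symmetric about $0$, so the eigenvalue $\mu$ of $z$ is nonzero. Lemma \ref{lem:jacobi} gives $z_1\neq0$, and the equation $b_1z_2=\mu z_1$ gives $z_2\neq0$. So both orbits lie in $\sph^3\setminus\{z_1z_2=0\}$, where the action is free and the quotient is an open annulus.

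Move the two corresponding points of the annulus to its core circle by an isotopy. This lifts to an isotopy carrying $L$ to two parallel $(3,1)$-curves on the torus $|z_1|=|z_2|$. These form the torus link $T(6,2)=T(2,6)$.
\end{proof}

\end{document}
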